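# A short proof that $X^q+X^{q^3}+cX^{q^5}$, with $c^2+c=1$, gives an MRD code exactly when $q$ is odd

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marino, Montanucci and Zullo, completing work of Csajbók, Marino and Zullo, proved that this trinomial over $\mathbb F_{q^6}$ defines a maximum rank distance code if and only if $q$ is odd. Their proof distinguishes cases modulo 5 and uses computer-calculated resultants. We give a short proof by hand. After one substitution, the MRD property for every odd $q$ follows from a $2\times2$ determinant and two norm computations, and its failure for even $q$ follows from $4+4>6$. The idealisers and the inequivalence to earlier codes are also derived from scratch.

## 1. Introduction

Let $L=\mathbb F_{q^6}$. Every $\mathbb F_q$-linear map $L\to L$ has a unique expression $g=\sum_{i=0}^5 g_iX^{q^i}$ with $g_i\in L$. A *code* $\mathcal D$ is an $\mathbb F_q$-space of such maps. Its *minimum distance* $d$ is the least rank of a nonzero element. It is *MRD* if its dimension attains Delsarte's bound $6(7-d)$ [4]. Its *left* and *right idealisers* are
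$$\{A: A\circ\mathcal D\subseteq\mathcal D\}\qquad\text{and}\qquad\{B:\mathcal D\circ B\subseteq\mathcal D\}.$$
The codes *equivalent* to $\mathcal D$ are the codes $A\circ\mathcal D^\rho\circ B$, where $A,B$ are invertible $\mathbb F_q$-linear maps and $\rho\in\operatorname{Aut}(L)$ acts on coefficients. Equivalent codes have isomorphic idealisers. We write $\langle X,g\rangle=\{aX+bg:a,b\in L\}$.

**Theorem.** *Let $c\in L$ satisfy $c^2+c=1$, and put*
$$f=X^q+X^{q^3}+cX^{q^5},\qquad \mathcal C=\langle X,f\rangle .$$

**(a)** *If $q$ is odd, $\mathcal C$ is an MRD code of dimension $12$ and minimum distance $5$. If $q$ is even, $\mathcal C$ is not MRD.*

**(b)** *If $q$ is odd, the left idealiser of $\mathcal C$ is $\{aX:a\in\mathbb F_{q^6}\}$ and the right idealiser is $\{aX:a\in\mathbb F_{q^2}\}$.*

**(c)** *If $q$ is odd, $\mathcal C$ is not equivalent to $\langle X,g\rangle$ for any $g$ with at most two nonzero coefficients.*

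This contains the main theorem of Marino, Montanucci and Zullo [7, Theorem 1.1]. That theorem consists of (a), (b) and the assertion that, for odd $q\equiv\pm2\pmod 5$, the code $\mathcal C$ is inequivalent to the previously known MRD codes. Only codes with the same parameters and with left idealiser $\mathbb F_{q^6}$ can be equivalent to $\mathcal C$. For those $q$, the previously known ones are listed in [7, §2 and §4.4] (see also [2, 8]). Up to equivalence they are codes $\langle X,g\rangle$ with
$$g=X^{q^s},\qquad g=\delta X^{q^s}+X^{q^{6-s}},\qquad\text{or}\qquad g=\delta X^{q^s}+X^{q^{s+3}}.$$
Part (c) excludes all of them.

### Previous proofs

Csajbók, Marino and Zullo [3, Theorem 5.1] proved the MRD property for odd $q\equiv0,\pm1\pmod5$, using minors of a $6\times6$ Dickson matrix.

The paper [7] quotes that result and treats the remaining $q$. It passes to the Delsarte dual and applies a characterisation of linearised polynomials with maximum kernel to obtain a polynomial system. For odd $q$ it shows that the system has no solution, using MAGMA resultants and three subcases. For even $q$ it constructs a solution. For inequivalence it relies on stabiliser computations and further results from [2, 3].

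Bartoli, Longobardi, Marino and Timpanella [1, Lemma 2.1] later gave a direct proof of inequivalence, one family at a time. I know of no other proof of (a).

### What is new

The contribution is identity (1) below and the proof of (a) that it gives. This proof treats all odd $q$ at once, so it replaces the arguments of both [3] and [7]. It uses no duality, Dickson matrices, kernel criteria, resultants or machine computation. The whole Theorem is proved using only linear algebra and basic facts about finite fields. Section 5, which is not needed for the Theorem, isolates the mechanism in a form valid for every even degree and every characteristic.

Two ideas are borrowed. Splitting an equation over the subfield of index two, and showing that a ratio lies in that subfield before showing that it lies in $\mathbb F_q$, is familiar from work on scattered quadrinomials [5, 6, 9]. Section 4 condenses into one formula the comparison of the coefficients of $X^{q^2}$ and $X^{q^4}$ used in [7, §4.3] and [1, Lemma 2.1].

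## 2. The identity

For $z\in L$ write
$$z'=z^{q^2},\qquad \bar z=z^{q^3}.$$
These are commuting automorphisms of orders $3$ and $2$, and their common fixed field is $\mathbb F_q$. Since $c^2+c=1$, we have $c\in\mathbb F_{q^2}$ and $c\notin\{0,1,-1\}$. Every odd power of the map $z\mapsto z^q$ sends $c$ to $\bar c$ and $\bar c$ to $c$. It is allowed that $\bar c=c$.

For every $q$ and every $z\in L$,
$$\boxed{\,f(z'-\bar c z)=c\,(\bar z'+c\bar z)\,}\tag{1}$$
Indeed, the left side equals
$$(z^{q^3}-cz^{q})+(z^{q^5}-cz^{q^3})+c\,(z^{q}-cz^{q^5})=(1-c^2)z^{q^5}+(1-c)z^{q^3},$$
and $1-c^2=c$, $1-c=c^2$.

We also use the norm $N(z)=zz'z''$. It is multiplicative, $N(z')=N(z)$, and $N(a)=a^3$ for $a\in\mathbb F_{q^2}$. Taking norms shows:
$$\text{if } z'=az \text{ with } a\in\mathbb F_{q^2} \text{ and } a^3\ne1,\text{ then } z=0.\tag{2}$$

Finally, **if $q$ is odd**, then
$$(c\bar c)^3\neq1,\qquad c^3+\bar c^{\,3}\ne0,\qquad c^3\ne1.\tag{3}$$
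To see this, note that $\nu=c^3=2c-1$ is a nonzero root of $T^2+4T-1$, and so is $\bar\nu$. If $\bar\nu=\nu$, then $\nu\bar\nu=1-4\nu$ and $\nu+\bar\nu=2\nu$. Otherwise $\nu\bar\nu=-1$ and $\nu+\bar\nu=-4$. This gives the first two inequalities, and the first implies the third.

## 3. Proof of (a)

The code $\mathcal C$ has dimension $12$, so it is MRD if and only if $d=5$. We have $d\le5$, because $f-f(1)X$ vanishes at $1$. Up to scalars, the nonzero codewords are $X$ and the maps $f-mX$ with $m\in L$. Hence $\mathcal C$ is MRD if and only if each $f-mX$ has kernel of dimension at most one, that is,
$$x f(y)=y f(x),\quad x,y\in L^*\quad\Longrightarrow\quad y/x\in\mathbb F_q.\tag{S}$$
This is Sheekey's condition that $f$ be *scattered* [8].

### Odd $q$

Suppose that $xf(y)=yf(x)$ with $x,y\ne0$. By (2) and (3), the $\mathbb F_q$-linear map $z\mapsto z'-\bar cz$ is injective, hence bijective. So we can write
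$$x=u'-\bar cu,\qquad y=v'-\bar cv,\qquad u,v\in L^*.$$
Put
$$e=u\bar v-v\bar u,\qquad w=c\,(u'\bar v-v'\bar u).$$
By (1), the equation $xf(y)-yf(x)=0$, divided by $c$, reads
$$
\begin{aligned}
0&=(u'-\bar cu)(\bar v'+c\bar v)-(v'-\bar cv)(\bar u'+c\bar u)\\
&=(e'-c\bar c\,e)+(w+\bar w).
\end{aligned}
$$
Since $\bar e=-e$, the bar negates $e'-c\bar c\,e$, while it fixes $w+\bar w$. As $q$ is odd, both summands vanish:
$$e'=c\bar c\,e,\qquad w+\bar w=0.$$

The first equation gives $e=0$, by (2) and (3). Thus $\lambda=v/u$ satisfies $\bar\lambda=\lambda$.

Substituting $v=\lambda u$ in the second equation gives
$$(\lambda-\lambda')\,(c\,u'\bar u+\bar c\,\bar u'u)=0.$$
If $c\,u'\bar u=-\bar c\,\bar u'u$, then taking norms gives $c^3N(u\bar u)=-\bar c^{\,3}N(u\bar u)$, contrary to (3). Hence $\lambda'=\lambda=\bar\lambda$. So $\lambda\in\mathbb F_q$ and $y=\lambda x$, which proves (S).

### Even $q$

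Let $H=\{z'+\bar cz:z\in L\}$. The polynomial $Z^{q^2}+\bar cZ$ has at most $q^2$ roots, so $\dim_{\mathbb F_q}H\ge4$. In characteristic two, (1) says that
$$f(x)=c\bar x\qquad\text{for all }x\in H.$$
Choose $\lambda\in\mathbb F_{q^3}\setminus\mathbb F_q$. Since $4+4>6$, there is a nonzero $x\in H\cap\lambda^{-1}H$. Then $f(\lambda x)=c\lambda\bar x=\lambda f(x)$, so (S) fails for $y=\lambda x$. ∎

## 4. Proof of (b) and (c)

Let $q$ be odd. Suppose that $B=aX+bf\in\mathcal C$ and that $g=\sum g_iX^{q^i}$ satisfies $g\circ B\in\mathcal C$. Then the coefficients of $X^{q^2}$ and $X^{q^4}$ in $g\circ B$ vanish. We have
$$f^q=\bar cX+X^{q^2}+X^{q^4},\qquad f^{q^3}=X+\bar cX^{q^2}+X^{q^4},\qquad f^{q^5}=X+X^{q^2}+\bar cX^{q^4},$$
while $f$, $f^{q^2}$ and $f^{q^4}$ involve only the $X^{q^i}$ with $i$ odd. So this pair of coefficients is
$$g_1b^q\binom11+g_2a^{q^2}\binom10+g_3b^{q^3}\binom{\bar c}1+g_4a^{q^4}\binom01+g_5b^{q^5}\binom1{\bar c}=\binom00.\tag{4}$$
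The five column vectors on the left are pairwise linearly independent, because $\bar c\notin\{0,1,-1\}$.

### The idealisers

Take $g=f$ in (4) and subtract the second row from the first. This gives $(\bar c-1)(\bar b-c\,\bar b')=0$, so $b=0$ by (2) and (3). Thus
$$B\in\mathcal C\ \text{ and }\ f\circ B\in\mathcal C\quad\Longrightarrow\quad B=aX\text{ for some }a\in L.\tag{5}$$

The hypothesis of (5) says exactly that $B$ is in the right idealiser. Moreover,
$$f(aX)=a^qX^q+a^{q^3}X^{q^3}+ca^{q^5}X^{q^5}$$
lies in $\mathcal C$ if and only if $a^q=a^{q^3}=a^{q^5}$, that is, $a\in\mathbb F_{q^2}$. This determines the right idealiser.

The left idealiser contains every $aX$. Conversely, let $A$ belong to it. Then $A=A\circ X\in\mathcal C$, say $A=aX+bf$, and $A\circ f=af+b\,(f\circ f)\in\mathcal C$. By (5), $f\circ f\notin\mathcal C$, so $b=0$. This proves (b).

### Inequivalence

Suppose that $\mathcal C=A\circ\langle X,g\rangle^\rho\circ B$, where $A,B$ are invertible and $g$ has at most two nonzero coefficients. Replacing $g$ by $g^\rho$, we may assume $\rho=1$.

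We first remove $A$. For $t\in L$, the map $A\circ(tX)\circ A^{-1}$ lies in the left idealiser of $\mathcal C$. By (b) it equals $\theta(t)X$ for some $\theta(t)\in L$. The map $\theta$ is an $\mathbb F_q$-algebra homomorphism, hence an automorphism of $L$, and $A(t)=\theta(t)A(1)$. Therefore $A\circ\langle X,g\rangle=\langle X,g^\theta\rangle\circ\theta$. Replacing $g$ by $g^\theta$ and $B$ by $\theta\circ B$, we get
$$\mathcal C=\langle X,g\rangle\circ B.$$
In particular $B=aX+bf$ for some $a,b\in L$, and $g\circ B\in\mathcal C$. So (4) holds.

Some $g_i$ with $i$ odd is nonzero. Otherwise every element of $\langle X,g\rangle$ would be $\mathbb F_{q^2}$-linear and have even rank, whereas $\mathcal C$ has an element of rank $5$.

At most two terms of (4) are nonzero, so by pairwise independence every term vanishes. Hence $b=0$, and $a\neq0$ because $B$ is invertible. Now $g(aX)\in\mathcal C$ has one or two nonzero coefficients of odd index. But every element of $\mathcal C$ has none or three. This contradiction proves (c) and completes the proof of the Theorem. ∎

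## 5. Complement: the mechanism in general

The argument for odd $q$ is an instance of the following statement, which holds in every characteristic.

**Proposition.** *Let $F=\mathbb F_{q^t}\subset E=\mathbb F_{q^{2t}}$, let $\omega\in E\setminus F$, and let $\sigma$ generate $\operatorname{Gal}(F/\mathbb F_q)$. Let $M\in\mathrm{GL}_2(F)$, and put $\phi(v)=Mv^\sigma$ for $v\in F^2$. Assume that*

1. *$N_{F/\mathbb F_q}(\omega^{q^t+1}\det M)\ne1$, and*
2. *$\det(v,\phi(v))\ne0$ for all nonzero $v\in F^2$.*

*Then the $2t$-dimensional $\mathbb F_q$-space $U=\{v+\omega\phi(v):v\in F^2\}$ meets every one-dimensional $E$-subspace of $E^2$ in $\mathbb F_q$-dimension at most one.*

*Proof.* Suppose that $\det(u+\omega\phi(u),\,v+\omega\phi(v))=0$ with $u,v\in F^2$ nonzero. Put $e=\det(u,v)$ and $s=\det(\phi(u),v)+\det(u,\phi(v))$. Expanding gives
$$e+s\,\omega+(\det M)\,e^\sigma\omega^2=0.$$
If $e\ne0$, this is a quadratic equation over $F$ with roots $\omega$ and $\omega^{q^t}$. Then $\omega^{q^t+1}\det M=e/e^\sigma$ has norm $1$, contrary to the first assumption. So $e=0$, and hence $s=0$. Writing $v=\lambda u$ with $\lambda\in F$, we get $0=s=(\lambda^\sigma-\lambda)\det(u,\phi(u))$. By the second assumption, $\lambda\in\mathbb F_q$. ∎

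To see the trinomial in this form, let $q$ be odd and $t=3$, and choose $\omega\neq0$ with $\bar\omega=-\omega$. Identify $F^2$ with $\{(z,\bar z):z\in L\}$ by choosing an $F$-basis of the latter, which is also an $L$-basis of $L^2$. By (1), the graph of $f/c$ is then the space $U$ attached to the semilinear map $z\mapsto-\bar c\,z^{q^4}/\omega$. The two norm computations of Section 3 correspond to the two assumptions.
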